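\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\IC}{IC}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
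\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}

\title[Homological symplectic distinction for $\GL_n(D)$]
{Homological symplectic distinction for quaternionic $\GL_n(D)$:
tempered, standard and irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be the quaternion division algebra over a $p$-adic field. We determine
$\Ext^i_{\Sp_n(D)}(\pi,\C)$ for every $i$ and every irreducible representation
$\pi$ of $\GL_n(D)$. For tempered $\pi$, these groups vanish unless the
Langlands parameter has the form $\psi\otimes S_2$, and then their dimensions
are binomial coefficients read off from $\psi$. The case $i=0$ is Prasad's
tempered conjecture, proved by Verma. For arbitrary $\pi$, the dimensions are
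multiplicities of intersection complexes in the direct image of a constant sheaf
under an explicit map. Over distinguished supercuspidal lines this map is
$a\mapsto a^2$, and a standard module has a symplectic period exactly when its
monodromy operator has a graded square root.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite extension $F$ of $\Q_p$, with quaternion division algebra $D$. The
group $G_n=\GL_n(D)$ contains the isometry group $H_n=\Sp_n(D)$ of a
nondegenerate Hermitian form. A smooth representation $\pi$ of $G_n$ is
\emph{distinguished} if it has a symplectic period, that is, if
$\Hom_{H_n}(\pi,\C)\ne0$. Following Prasad \cite{Prasad}, we regard this space as
the first of the groups
\[
 \Ext^i_{H_n}(\pi,\C),\qquad i\ge0,
\]
and we compute all of them for all irreducible $\pi$.

For the split pair $(\GL_{2n},\Sp_{2n})$, periods were studied by Heumos--Rallis
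\cite{HR} and Offen--Sayag \cite{OS}. Yang \cite{Yang} computed the
$\Ext$-groups of the discrete series. Shtotland \cite{Shtotland} described the
Iwahori-invariant functions on $\GL_{2n}/\Sp_{2n}$ by equivariant $K$-theory.

For the quaternionic pair, Verma \cite{Verma18} proved multiplicity one.
Hironaka \cite{Hironaka} studied spherical functions, and Sharma--Verma \cite{SV}
treated ladder representations. The distinguished discrete series were found in
\cite{Verma18,MSSS,Matringe}. The closest earlier result is Verma's proof
\cite{Verma26} of Prasad's tempered conjecture: the distinguished irreducible
tempered representations are the products of blocks $\rho$ and
$\delta_{m+1}(\rho)\times\delta_m(\rho)$. Here $\rho$ is a unitary distinguished
supercuspidal representation and $\delta_m(\rho)$ is a generalized Steinberg
representation. We know of no earlier computation of the higher $\Ext$-groups for
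this pair.

Our first theorem extends Verma's to all degrees. Write $S_a$ for the irreducible
representation of $\SL_2(\C)$ of dimension $a$.

\begin{theorem}\label{thm:tempered}
Let $\pi$ be an irreducible tempered representation of $G_n$, with Langlands
parameter $\phi_\pi$. Then $\Ext^*_{H_n}(\pi,\C)=0$ unless
\[
 \phi_\pi\simeq\psi\otimes S_2,\qquad
 \psi=\bigoplus_j\tau_j\otimes S_{a_j},
\]
with $\tau_j$ irreducible representations of $W_F$. In that case $\psi$ is unique,
and
\[
 \sum_i\dim\Ext^i_{H_n}(\pi,\C)\,X^i=X^e(1+X)^k,
\]
where $e=\#\{j:\dim\tau_j\text{ is even}\}$ and $k=\#\{j:a_j\ge2\}$.
\end{theorem}

A summand with $\dim\tau_j$ odd has $a_j=2m+1$, and gives the block
$\delta_{m+1}(\rho)\times\delta_m(\rho)$, or $\rho$ if $m=0$. Setting $X=0$
therefore recovers the theorem of \cite{Verma26}.

We next remove the temperedness hypothesis. An irreducible representation is a
product of irreducible representations supported on distinct sets $\nu^{\Z}\rho$,
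where $\nu=|\mathrm{Nrd}|_F$ and $\rho$ is supercuspidal. Its total $\Ext$-group
is the graded tensor product of those of the factors, by \eqref{eq:separate}
below. So fix a supercuspidal representation $\rho$ of $G_d$. Let $s\in\{1,2\}$ be
the number for which $\rho\times\nu^s\rho$ is reducible. It equals $2$ exactly when
$\rho$ is distinguished.

Record a cuspidal support by a graded complex vector space
$V=\bigoplus_{i\in\Z}V_i$, with $\dim V_i$ the multiplicity of $\nu^i\rho$. Put
$K=\prod_i\GL(V_i)$. Let $E_V$ be the space of endomorphisms of $V$ of degree
$\kappa$, where
\[
 \kappa=-2\ \text{ if }s=2,\qquad \kappa=1\ \text{ if }s=1.
\]
The degrees occupied by a graded Jordan block of $N\in E_V$ define a segment. Thus
$N$ defines a multisegment, to which we attach an induced representation $I(N)$.
\begin{itemize}
\item If $s=2$, then $I(N)$ is the Langlands standard module of the multisegment.
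\item If $s=1$, then $I(N)$ is the product of the Zelevinsky representations
$Z(\Delta)$ of its segments. They are ordered so that the Zelevinsky
representation of the multisegment is the unique irreducible quotient.
\end{itemize}
Let $\pi(N)$ be the irreducible quotient of $I(N)$. Then $N\mapsto\pi(N)$ is a
bijection from the $K$-orbits in $E_V$ to the irreducible representations with the
given support \cite{Tadic,LM}. Write $\IC_N$ for the intersection complex of
$\overline{K\cdot N}$.

Let $A_V$ be the variety of pairs $(a,N)$, where $N\in E_V$ and $a\in\End(V)$ has
degree $-1$, subject to
\begin{equation}\label{eq:relations}
 a^2=N\quad\text{if }s=2,\qquad\qquad
 a^2=0,\ \ aN+Na=1\quad\text{if }s=1.
\end{equation}
Let $f:A_V\to E_V$ be the projection. We write $W$ for the weight filtration of
mixed Hodge theory and ${}^p\!H^*$ for perverse cohomology.

\begin{theorem}\label{thm:general}
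Put $H=H_{d\dim V}$. For all $N\in E_V$ and $i\ge0$,
\begin{align}
 \dim\Ext^i_H(\pi(N),\C)
 &=\sum_j\bigl[\gr^W_j\,{}^p\!H^{i+j}(f_!\Q):\IC_N\bigr],\label{eq:irr}\\
 \dim\Ext^i_H(I(N),\C)
 &=\sum_j\dim\gr^W_jH^{i+j}_c\bigl(f^{-1}(N),\Q\bigr).\label{eq:std}
\end{align}
The brackets denote the multiplicity in the underlying perverse sheaf.
\end{theorem}

In particular, the dimensions depend on $F$ and $\rho$ only through $s$. The
theorem also explains the adjacent lengths in Prasad's conjecture: the square of a
Jordan block of size $2m+1$ has blocks of sizes $m+1$ and $m$. For $s=1$, the
variety $A_V$ is a graded form of the space dual to $\GL_{2n}/\Sp_{2n}$ in
\cite{BZSV}, which is also used in \cite{Shtotland}.

Unlike Theorem~\ref{thm:tempered}, formula \eqref{eq:irr} is not a closed
combinatorial expression. Proposition~\ref{prop:extG} indicates why: these groups
include a large class of $\Ext$-groups between irreducible representations of
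general linear groups.

To prove Theorem~\ref{thm:tempered}, we run the rank reduction of \cite{Verma26} in
a formal family of unramified twists. The homology of the family is the ring of a
complete intersection, and the binomial coefficients come from its Koszul complex.
For Theorem~\ref{thm:general}, we compare two modules over a quiver Hecke algebra.
One consists of the $H$-coinvariants of a projective generator, and the other is an
equivariant Borel--Moore homology group. Both satisfy three axioms, and we prove
that these axioms determine the module.

Section~\ref{sec:prelim} collects known results, and Section~\ref{sec:tempered}
proves Theorem~\ref{thm:tempered}. Section~\ref{sec:systems} introduces the axioms
and proves uniqueness. Section~\ref{sec:existence} verifies them for the two
modules. Section~\ref{sec:general} proves Theorem~\ref{thm:general} and gives some
consequences.

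\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The symmetric pair and its homology}

Nondegenerate Hermitian forms over $D$ are classified by their rank, so we may use
the form $\sum\bar x_jy_j$. Induction and Jacquet functors are normalized. Put
$g^\theta={}^t\bar g^{-1}$. An irreducible representation $\beta$ of $G_n$ satisfies
$\beta^\theta\simeq\beta^\vee$ \cite{MS}.

Let $h_i(\pi)=H_i(H_n,\pi)$ denote the left derived functors of coinvariants on
smooth representations. Then
\[
 \Ext^i_{H_n}(\pi,\C)=h_i(\pi)^*.
\]
The functors $h_i$ vanish for $i$ above the split rank of $H_n$, and they commute
with flat extension of coefficients. Projective representations of $G_n$, or of an
open subgroup containing $H_n$, remain projective on $H_n$. See
\cite{Prasad,Yang}.

We write $\cO_t=\C[[z_1,\dots,z_t]]$, or just $\cO$, with maximal ideal $\fm$. We
regard $\nu^{z_j}$ as a character with values in $\cO^\times$. If $w$ is a partition
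of $\{1,\dots,t\}$ into singletons and pairs, then $\fp_w\subset\cO$ is the prime
ideal generated by the $z_j-z_l$ with $\{j,l\}\in w$.

\subsection{Cuspidal lines and discrete series}\label{sec:ds}

Let $\rho$ be a supercuspidal representation of $G_d$, with $s$ as above, and put
$c=2/s$. The representation $\delta_m=\delta_m(\rho)$ is the irreducible quotient of
$\nu^{s(1-m)/2}\rho\times\dots\times\nu^{s(m-1)/2}\rho$. Its nonzero two-block
Jacquet modules are \cite{Tadic}
\begin{equation}\label{eq:jacquet}
 r_{(pd,(m-p)d)}(\delta_m)=\nu^{s(m-p)/2}\delta_p\otimes\nu^{-sp/2}\delta_{m-p}.
\end{equation}
The irreducible tempered representations are the products of representations
$\delta_m(\rho)$ with $\rho$ unitary. The parameter of $\delta_m$ is
$\tau\otimes S_{sm}$, where $\dim\tau$ is odd if $s=2$ and even if $s=1$.

We use the classification of distinguished discrete series:
\begin{equation}\label{eq:known}
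 \dim h_0(\rho)=s-1,\qquad h_0(\delta_m)=0\quad(m\ge2).
\end{equation}
It is proved in \cite{Verma18,MSSS}, and completed in residue characteristic $2$ by
\cite{Matringe}. Also $h_i(\rho)=0$ for $i>0$, since $\rho$ is projective on
$\ker\nu$.

\subsection{The geometric lemma}

The following statement combines \cite[Proposition~4.1]{Offen} and its extension to
all degrees \cite[\S3]{Yang} with the orbit computation of
\cite[Corollary~4.1]{SV}.

\begin{lemma}\label{lem:geometric}
Let $\pi_1,\pi_2$ be smooth representations of $G_k,G_l$, possibly with coefficients
in $\cO$. Then $\pi_1\times\pi_2$ has an $H_{k+l}$-stable filtration with successive
quotients $J_0,J_1,\dots,J_{\min(k,l)}$, beginning with the subrepresentation $J_0$.
The piece $J_r$ belongs to the orbit of $k$-dimensional subspaces of $D^{k+l}$ with
radical of dimension $r$. Functorially in $\pi_1$ and $\pi_2$,
\[
 h_*(J_r)=H_*\bigl(G_r\times H_{k-r}\times H_{l-r},\
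 \nu^{-1}\otimes r_{(r,k-r)}\pi_1\otimes r_{(l-r,r)}\pi_2\bigr).
\]
Here $g\in G_r$ acts by $\nu(g)^{-1}$, by $g$ on the first block, and by $g^\theta$
on the last block.
\end{lemma}

Two facts describe the homology of the factor $G_r$. First, let $\alpha$ and $\beta$
be products of irreducible representations, whose factors may be twisted by
characters $\nu^{z_j}$. Then
\begin{equation}\label{eq:vanish}
 H_*(G_r,\alpha\otimes\beta^\theta)=0
 \quad\text{if the cuspidal supports at $z=0$ differ.}
\end{equation}
Indeed, a suitable element of the Bernstein centre acts on this homology through two
elements of $\cO$ whose difference is a unit.

Second, if $\delta$ is essentially square-integrable and $j\ne l$, then
\begin{equation}\label{eq:pair}
 H_*\bigl(G_r,\nu^{z_j}\delta\otimes(\nu^{z_l}\delta)^\theta\bigr)
 =\cO/(z_j-z_l),\quad\text{in degree }0.
\end{equation}
To see this, let $\varpi$ be a uniformizer of $F$. The homology of the central
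subgroup $\varpi^{\Z}$ is $\delta\otimes\delta^\vee\otimes\cO/(z_j-z_l)$, in degree
$0$. It remains to use that a discrete series representation has no higher
self-extensions with fixed central character \cite{Meyer}. Without the twists, the
same argument gives $\C$ in degrees $0$ and $1$.

Suppose that $\pi_1$ and $\pi_2$ have finite length, and that the cuspidal supports
of $\pi_1$ and $\nu\pi_2$ are disjoint. Then only $J_0$ contributes, so
\begin{equation}\label{eq:separate}
 h_*(\pi_1\times\pi_2)=h_*(\pi_1)\otimes h_*(\pi_2).
\end{equation}

\section{Tempered representations}\label{sec:tempered}

\subsection{Discrete series}

The split analogue of the next lemma is due to Yang \cite{Yang}.

\begin{lemma}\label{lem:ds}
The homology $h_*(\delta_c)$ is $\C$, in degree $c-1$. For $m\ge1$ with $m\ne c$,
we have $h_*(\delta_m)=0$.
\end{lemma}

\begin{proof}
The case $m=1$ is in \S\ref{sec:ds}. Let $m\ge2$ and argue by induction. Split the
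segment of $\delta=\delta_m$ into its top element $\rho'$ and the rest, which defines
a twist $\delta'$ of $\delta_{m-1}$. Put $I=\rho'\times\delta'$ and
$I'=\delta'\times\rho'$. There are exact sequences \cite{Tadic}
\[
 0\to\delta\to I\to\lambda\to0,\qquad 0\to\lambda\to I'\to\delta\to0.
\]
Suppose that $h_i(I)=h_i(I')=0$ for all $i\ge i_0$. Then
$h_i(\delta)\simeq h_{i+2}(\delta)$ for $i\ge i_0$, and hence $h_i(\delta)=0$ in this
range.

In both $I$ and $I'$, the open orbit contributes $h_*(\rho)\otimes h_*(\delta_{m-1})$.
By \eqref{eq:jacquet} and \eqref{eq:vanish}, the only other contribution occurs for
$I$ with $s=1$ and $m=2$. It is $\C$ in degrees $0$ and $1$.

If $m\ge3$, we may therefore take $i_0=0$. If $m=s=2$, we take $i_0=1$ and use
\eqref{eq:known}. If $m=2$ and $s=1$, we take $i_0=2$. In this last case
$h_*(I')=0$ and $h_0(\delta)=0$, so $h_1(\delta)=h_0(\lambda)=h_0(I)=\C$.
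\end{proof}

\subsection{Rank reduction in families}

Let $\rho$ be unitary and let $L_1\ge\dots\ge L_t\ge1$. Put
\[
 \pi=\delta_{L_1}\times\dots\times\delta_{L_t},\qquad
 \pi_z=\nu^{z_1}\delta_{L_1}\times\dots\times\nu^{z_t}\delta_{L_t}.
\]
A \emph{block decomposition} is a partition $w$ of $\{1,\dots,t\}$ into singletons
$\{j\}$ with $L_j=c$ and pairs $\{j,l\}$ with $L_j=L_l+c$. Let $b_m$ be the number of
parts with lengths $(m+c,m)$, where $m=0$ stands for singletons. Set $b_m=0$ for
$m<0$. The equations
\[
 \#\{j:L_j=m\}=b_m+b_{m-c}\qquad(m\ge1)
\]
show, by descending induction, that the $b_m$ do not depend on $w$.

By the Clebsch--Gordan formula, a part with lengths $(m+c,m)$ has parameter
$\tau\otimes S_{sm+1}\otimes S_2$. Hence a block decomposition exists exactly when
$\phi_\pi$ has the form $\psi\otimes S_2$. In that case $\psi$ is unique, and the
integers of Theorem~\ref{thm:tempered} are
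\[
 e=(c-1)\sum_{m\ge0}b_m,\qquad k=\sum_{m\ge1}b_m.
\]

\begin{lemma}\label{lem:family}
If there is no block decomposition, then $h_*(\pi_z)=0$. Otherwise $h_*(\pi_z)$ is
concentrated in degree $e$, and $h_e(\pi_z)$ has a filtration with one quotient
$\cO/\fp_w$ for each block decomposition $w$.
\end{lemma}

\begin{proof}
We induct on $t$, using the endpoint argument of \cite[\S6]{Verma26}. Write
$\pi_z=\nu^{z_1}\delta_L\times\sigma_z$ with $L=L_1$, and apply
Lemma~\ref{lem:geometric}. By \eqref{eq:jacquet} and Lemma~\ref{lem:ds}, only
$r=pd$ with $p\in\{L,L-c\}$ can contribute. The support of $\nu^{-1}\delta_L$
contains an exponent smaller than all those of $\sigma_z$. So \eqref{eq:vanish}
excludes $p=L$.

Let $p=L-c$. If $p=0$, the contribution is $h_*(\delta_c)\otimes h_*(\sigma_z)$, with
coefficients extended to $\cO_t$. This accounts for the singleton $\{1\}$.

If $p>0$, the first factor in \eqref{eq:jacquet} is $\nu\delta_p$. Filter the Jacquet
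module of $\sigma_z$ by the geometric lemma of \cite{BZ}. The last block of each
piece is a product of lower parts of the segments of $\sigma_z$. By
\eqref{eq:vanish}, it must have the support of $\delta_p$.

Suppose that $\delta_{L_l}$ supplies the top exponent $s(p-1)/2$. Then $L_l\ge p$.
This factor also supplies its own bottom exponent, so $L_l\le p$. Thus the last block
is the whole factor $\nu^{z_l}\delta_{L_l}$, with $L_l=p$. By \eqref{eq:pair}, the
piece contributes
\[
 h_*(\delta_c)\otimes\bigl(\cO_t/(z_1-z_l)\bigr)\otimes_{\cO'}h_*(\pi'_z).
\]
Here $\pi'_z$ omits the factors $1$ and $l$, and $\cO'$ omits the variables $z_1$ and
$z_l$. Note that $\cO_t/(z_1-z_l)$ is flat over $\cO'$. This accounts for the pair
$\{1,l\}$.

By induction, every nonzero contribution lies in degree $e$. The long exact
sequences therefore break into short ones.
\end{proof}

\subsection{The complete intersection}

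The Koszul complex of $z_1,\dots,z_t$ on $\pi_z$ resolves $\pi$. So $h_*(\pi)=0$ if
there is no block decomposition. Otherwise, with $Q=h_e(\pi_z)$,
\begin{equation}\label{eq:specialize}
 h_i(\pi)=\Tor^{\cO}_{i-e}(Q,\C).
\end{equation}

\begin{proposition}\label{prop:ci}
The module $Q$ is isomorphic to the quotient of $\cO$ by a regular sequence of length
$k$ in $\fm$.
\end{proposition}

\begin{proof}
\emph{Step 1: symmetry.}
Let $\Gamma$ be the group of permutations of $\{1,\dots,t\}$ that preserve the $L_j$.
The normalized intertwining operators \cite[Theorem~2.1]{Arthur} are multiplicative
and are holomorphic at $z=0$. They give a semilinear action of $\Gamma$ on $\pi_z$.
On the irreducible representation $\pi$, the group $\Gamma$ acts by a character.
After twisting the action, we may assume that this character is trivial. Then
$\Gamma$ acts trivially on $Q/\fm Q=h_e(\pi)$. Averaging and Nakayama's lemma give
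$Q=\cO\cdot Q^\Gamma$.

\emph{Step 2: the support.}
The primes $\fp_w$ are distinct and have height $k$. By Lemma~\ref{lem:family}, $Q$
is Cohen--Macaulay of dimension $t-k$ and embeds in $\bigoplus_wQ_{\fp_w}$. Each
summand is a line over the residue field of $\fp_w$. In particular,
$\mathfrak a=\bigcap_w\fp_w$ annihilates $Q$.

The group $\Gamma$ permutes the block decompositions transitively. Fix one of them,
$w$. Its stabilizer $\Gamma_w=\prod_m\mathfrak S_{b_m}$ permutes the variables of
$\cO/\fp_w$, which are indexed by the parts of $w$. We claim that the injection
\[
 Z:=\cO^\Gamma/\mathfrak a^\Gamma\longrightarrow(\cO/\fp_w)^{\Gamma_w}
\]
is onto. Let $q_m(X)$ be the monic polynomial whose roots are the variables of the
parts with lengths $(m+c,m)$. The polynomial $\prod_{L_j=m}(X-z_j)$ maps to
$q_mq_{m-c}$. By descending induction and division, the coefficients of every $q_m$
lie in the image. This proves the claim.

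Thus $Z$ is regular of dimension $t-k$. Since $\cO^\Gamma$ is regular too,
$\mathfrak a^\Gamma$ is generated by a regular sequence of length $k$. The sequence
remains regular in $\cO$, which is free of rank $|\Gamma|$ over $\cO^\Gamma$.

\emph{Step 3: the rank.}
The direct summand $Q^\Gamma$ of $Q$ is a maximal Cohen--Macaulay $Z$-module, hence
free. It embeds in $(Q_{\fp_w})^{\Gamma_w}$, which has dimension at most one over the
fraction field of $Z$. So $Q^\Gamma$ is cyclic, and Step~1 gives a surjection
$\cO/\mathfrak a^\Gamma\cO\to Q$. The source is free over $Z$ of rank $|\Gamma|$. The
target has rank $[\Gamma:\Gamma_w]\,|\Gamma_w|=|\Gamma|$, by Lemma~\ref{lem:family}.
The surjection is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tempered}]
By \eqref{eq:separate}, we may assume that only one unitary $\rho$ occurs. The Koszul
resolution of $Q$ given by Proposition~\ref{prop:ci} has zero differential modulo
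$\fm$. So \eqref{eq:specialize} gives $h_i(\pi)\simeq\bigwedge^{i-e}\C^k$.
\end{proof}

\section{Period systems and their uniqueness}\label{sec:systems}

From now on $n=\dim V$, so that the group under study is $G_{nd}$.

\subsection{Quiver Hecke algebras}

The \emph{sequences of $V$} are the $\bi\in\Z^n$ in which each integer $i$ occurs
$\dim V_i$ times. Let $s_j$ be the transposition $(j,j+1)$. The quiver Hecke algebra
$R_V$ of Khovanov--Lauda and Rouquier \cite{Rouquier,VV} is an algebra of operators
on $\bigoplus_{\bi}\C[z_1,\dots,z_n]e_{\bi}$. It is generated by the projections onto
the summands, by the $z_j$, and by
\[
 T_j(ge_{\bi})=
 \begin{cases}
 (z_j-z_{j+1})^{-1}(s_jg-g)\,e_{\bi}&\text{if }i_j=i_{j+1},\\
 (z_j-z_{j+1})(s_jg)\,e_{s_j\bi}&\text{if }i_j=i_{j+1}+\kappa,\\
 (s_jg)\,e_{s_j\bi}&\text{otherwise.}
 \end{cases}
\]
Over the polynomials and projections, it is spanned by the products of the $T_j$
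along one chosen reduced word for each permutation. Let $\widehat R_V$ be its
completion at $z=0$.

Put $\Phi_j=1+(z_j-z_{j+1})T_j$ on the summands with $i_j=i_{j+1}$, and $\Phi_j=T_j$
on the others. The $\Phi_j$ satisfy the braid relations and $\Phi_jg=(s_jg)\Phi_j$.
On the summand $\bi$,
\begin{equation}\label{eq:square}
 \Phi_j^2=\pm(z_j-z_{j+1})\ \text{ if }|i_j-i_{j+1}|=s,\qquad
 \Phi_j^2=1\ \text{ otherwise.}
\end{equation}
If $i_j=i_{j+2}=i_{j+1}\pm s$, then on this summand
\begin{equation}\label{eq:braid}
 T_{j+1}T_jT_{j+1}-T_jT_{j+1}T_j=\pm1.
\end{equation}

\subsection{The axioms}

A \emph{matching} of $\bi$ is a partition of $\{1,\dots,n\}$ into pairs $\{j<l\}$
with $i_j=i_l+1$ and, only if $s=2$, singletons. The \emph{atom} $\alpha_i$ is the
sequence $(i)$ if $s=2$, and $(i+1,i)$ if $s=1$. A concatenation of atoms has the
matching $w_0$ whose parts are the atoms.

\begin{definition}
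A \emph{period system} is a family of $\cO_n$-modules $M_{\bi}$, for $\bi\in\Z^n$ and
$n\ge0$, with $M_\emptyset=\C$ and with the following structures. For each $V$, the
sum $M_V=\bigoplus M_{\bi}$ over the sequences of $V$ is an $\widehat R_V$-module with
these components. There are associative unital products
$M_{\bi}\times M_{\bj}\to M_{\bi\bj}$, compatible with the algebra actions on both
factors. We write $M_{\bi}M_{\bj}$ for the $\cO$-span of the products, and require:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $M_{\bi}$ has a filtration with one quotient $\cO_n/\fp_w$ for each matching
$w$. If $\bi$ is a concatenation of atoms, then the product of their modules is the
first step, and it belongs to $w_0$.
\item For $n\ge2$, the module $M_V$ is spanned over $\cO_n$ by its subspaces
\[
 M_{(i)}M_{\bj}\qquad\text{and}\qquad
 T_{l-1}\cdots T_2\bigl(M_{(i,i')}M_{\bj}\bigr)\quad(2\le l\le n).
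\]
For $l=2$ the product of the $T_j$ is empty.
\item If $s=2$, then $M_{(i,i+2)}=T_1M_{(i+2,i)}$.
\end{enumerate}
\end{definition}

\begin{theorem}[Uniqueness]\label{thm:unique}
If $M$ and $M'$ are period systems, then $M_V\simeq M'_V$ as $\widehat R_V$-modules for
every $V$.
\end{theorem}

\begin{proof}
\emph{Step 1: generic fibres.}
If $s=1$, call every matching \emph{generic}. If $s=2$, call only the matching without
pairs generic. For generic $w$, the localization $M_{\bi,w}=(M_{\bi})_{\fp_w}$ is a
line over the residue field of $\fp_w$. We claim that $M_V$ embeds in the sum
$\widetilde M_V$ of these lines.

For $s=1$ this follows from (P1). For $s=2$, we must show that no nonzero $\fp_w$ is an
associated prime of $M_{\bi}$. Sort $\bi$ into weakly increasing order using the
$\Phi_j$. If $z_j-z_l\in\fp_w$ with $j\ne l$, then $|i_j-i_l|=1\ne s$. By
\eqref{eq:square}, each step is therefore invertible after localizing at the
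corresponding transform of $\fp_w$. A weakly increasing sequence has only the matching
without pairs, so its module is free. This proves the claim. (For $n=2$, this
comparison of the two orders is the device of \cite{Matringe}.)

The generic pairs $(\bi,w)$ are conjugate under permutations, so $\widetilde M_V$ is
the localization of $M_V$ at a single prime of the centre of $\widehat R_V$. The
operator $\Phi_j$ kills $M_{\bi,w}$ if $\{j,j+1\}\in w$. Otherwise it maps $M_{\bi,w}$
bijectively onto $M_{s_j\bi,s_jw}$. The $\Phi_j$ determine the $T_j$ on
$\widetilde M_V$, because $z_j-z_{j+1}$ is invertible on $M_{\bi,w}$ when
$i_j=i_{j+1}$.

\emph{Step 2: exchanging two atoms.}
Choose a generator $u_i$ of $M_{\alpha_i}$, and put $u_{\bj}=u_{j_1}\cdots u_{j_m}$.
This element spans a line attached to $w_0$. Write $\cO/\fp_{w_0}=\C[[y_1,\dots,y_m]]$,
with one variable for each atom. Put $\Psi=\Phi_1$ if $s=2$, and
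$\Psi=\Phi_2\Phi_1\Phi_3\Phi_2$ if $s=1$. Then
\[
 \Psi u_{ij}=\gamma_{ij}u_{ji}
\]
for a nonzero $\gamma_{ij}$ in the fraction field of $\C[[y_1,y_2]]$. Define $u'_{\bj}$
and $\gamma'_{ij}$ in the same way from $M'$. We claim:
\begin{equation}\label{eq:unit}
 \gamma_{ij}/\gamma'_{ij}\ \text{ is a unit, with constant term $1$ if $i=j$.}
\end{equation}
Since $\Psi^2$ is the same scalar in both systems, it suffices to treat one of $(i,j)$
and $(j,i)$.

Let $s=2$. If $i=j$, then $M_{(i,i)}=\cO u_{ii}$, and the definition of $\Phi_1$ gives
$\gamma_{ii}\equiv1\bmod\fm$. If $i-j\ge2$, then $T_1$ maps $M_{(i,j)}=\cO u_{ij}$ onto
$M_{(j,i)}=\cO u_{ji}$, by (P3) or \eqref{eq:square}. So $\gamma_{ij}$ is a unit. If
$i-j=1$, then $T_1$ is a bijection from $M_{(i,j)}$ to $M_{(j,i)}=\cO u_{ji}$. Thus
$M_{(i,j)}$ is free, and (P1) gives
\begin{equation}\label{eq:ranktwo}
 M_{(j+1,j)}=\cO\,(z_1-z_2)^{-1}u_{j+1,j}.
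\end{equation}
Hence $\gamma_{ij}$ is a unit times $y_1-y_2$.

Let $s=1$. Since $M_{(i,i+1)}=0$, both $T_1$ and $T_3$ kill $u_{ij}$. Suppose first
that $i=j$, and put $u=u_{ii}$. It generates $M_{(i+1,i,i+1,i)}$, as this sequence has
only one matching. Expanding $\Psi$ gives
\begin{align*}
 \Psi u={}&T_2^2u+(z_1-z_3)T_2T_1T_2u+(z_2-z_4)T_2T_3T_2u\\
 &+(z_1-z_3)(z_2-z_4)T_2T_1T_3T_2u.
\end{align*}
By \eqref{eq:square} and \eqref{eq:braid}, each of the first three terms is
$\pm(y_1-y_2)u$, with a sign independent of $M$. So
$\gamma_{ii}\equiv b(y_1-y_2)\bmod(y_1-y_2)^2$, where $b$ is an odd integer independent
of $M$. This gives \eqref{eq:unit}.

Suppose finally that $s=1$ and $i\ne j$. Let $t_{ij}$ be the component of $T_2u_{ij}$
in the line attached to $(i+1,j+1,i,j)$ and the matching $\{13\,|\,24\}$. It is
$(z_2-z_3)^{-1}\Phi_2u_{ij}$ if $i=j+1$, and $\Phi_2u_{ij}$ otherwise. On this sequence
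$T_1=\Phi_1$ and $T_3=\Phi_3$.

By (P2), $M_V$ is spanned by $u$, $T_2u$ and $T_3T_2u$ for $u\in\{u_{ij},u_{ji}\}$.
Consider the line attached to $(j+1,i+1,i,j)$ and $\{14\,|\,23\}$. Of these six
elements, only $T_3T_2u_{ji}$ has a component there, namely $T_3t_{ji}$. The component
of $T_1T_2u_{ij}$ is $T_1t_{ij}$. Hence
\begin{equation}\label{eq:eps}
 T_1t_{ij}=\epsilon_{ij}T_3t_{ji}\qquad\text{with }\epsilon_{ij}\in\cO_4.
\end{equation}
Apply $T_1$, and use \eqref{eq:eps} with $i$ and $j$ exchanged. This gives
\[
 T_1^2t_{ij}=(s_1\epsilon_{ij})(s_3\epsilon_{ji})\,T_3^2t_{ij}.
\]
On the line of $t_{ij}$ we have $T_1^2=\pm T_3^2\ne0$. So $\epsilon_{ij}$ is a unit.
Applying $\Phi_2\Phi_3$ to \eqref{eq:eps} now shows that $\gamma_{ij}$ is a unit times a
function independent of $M$. This proves \eqref{eq:unit}.

\emph{Step 3: comparing the generic fibres.}
For generic $w$, consider the lines $\Hom(M_{\bi,w},M'_{\bi,w})$. When
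$\{j,j+1\}\notin w$, conjugation by $\Phi_j$ carries the line at $(\bi,w)$ to the line
at $(s_j\bi,s_jw)$. These maps are involutive and satisfy the braid relations.

Call a word in the $s_j$ \emph{allowed} at $(\bi,w)$ if it never interchanges the two
members of a pair. Braid moves and deletions of $s_js_j$ preserve allowed words. By
Tits' solution of the word problem, transport along an allowed word depends only on its
permutation.

In particular, the group $\mathfrak S_m$ that permutes the atoms acts on the sum of the
lines attached to $w_0$. By \eqref{eq:unit} and associativity, it permutes the lattices
\[
 \C[[y_1,\dots,y_m]]\cdot(u_{\bj}\mapsto u'_{\bj}).
\]
Take $\bj$ weakly increasing. Its stabilizer is generated by simple reflections, so by
\eqref{eq:unit} it acts trivially on this lattice modulo the maximal ideal. Averaging
produces an invariant generator of the lattice.

Every generic $(\bi,w)$ is reached from this one by an allowed word. An allowed loop
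permutes the atoms and fixes $\bj$. Transporting the invariant generator therefore
defines an isomorphism
\[
 \Theta:\widetilde M_V\longrightarrow\widetilde M'_V
\]
that commutes with all $\Phi_j$, and hence with $\widehat R_V$. It sends each $u_{\bj}$
to a unit multiple of $u'_{\bj}$.

\emph{Step 4: comparing the modules.}
By (P2) and induction, $M_V$ is generated over $\widehat R_V$ by products of modules
attached to sequences of length at most two. For $s=1$, the nonzero such products are
the $\cO u_{\bj}$. For $s=2$, by \eqref{eq:ranktwo}, they are the
$\cO u_{\bj}/\prod(z_l-z_{l+1})$, with one denominator for each factor of the form
$M_{(j+1,j)}$. The same description holds for $M'$. So $\Theta(M_V)=M'_V$.
\end{proof}

\section{Existence of the two period systems}\label{sec:existence}

\subsection{Coinvariants of a projective generator}

Let $\Sigma$ be the representation of $G_d$ compactly induced from an irreducible
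summand of $\rho|_{\ker\nu}$. Put $\Pi_n=\Sigma\times\dots\times\Sigma$, with $n$ factors.
We use the following facts.
\begin{itemize}
\item $\Pi_n$ is a finitely generated projective generator of the Bernstein block of
$\rho^{\times n}$ \cite[Ch.~VI]{Renard}.
\item $\cH_n=\End(\Pi_n)$ is the affine Hecke algebra of $\GL_n$ with a parameter
$q_\rho>1$. Its generators are induced from $\cH_1=\C[x^{\pm1}]$ and from $\cH_2$
\cite{Heiermann}. We normalize $x$ to take the value $q_\rho^{y/s}$ at $\nu^y\rho$.
\item The substitution $x_j=q_\rho^{(i_j+z_j)/s}$ identifies the completion of $\cH_n$ at
the central character given by $V$ with $\widehat R_V$, compatibly with parabolic
subalgebras \cite{BK,Rouquier,Webster}.
\end{itemize}
The completion of the left $\cH_n$-module $h_0(\Pi_n)$ is $M_V=\bigoplus M_{\bi}$, where
\[
 M_{\bi}=h_0\bigl(\nu^{i_1+z_1}\rho\times\dots\times\nu^{i_n+z_n}\rho\bigr).
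\]
Let $\pi$ have finite length and cuspidal support given by $V$. Put
$X_\pi=\Hom(\Pi_n,\pi)$, a right module. Resolve $\pi$ by sums of copies of $\Pi_n$. Since
completion is flat, we obtain
\begin{equation}\label{eq:tor}
 h_i(\pi)=\Tor_i^{\widehat R_V}(X_\pi,M_V).
\end{equation}

Fix Haar measures on the groups $H_k$. The open orbit gives functorial products
\[
 h_0(\pi_1)\otimes h_0(\pi_2)=h_0(J_0)\longrightarrow h_0(\pi_1\times\pi_2).
\]
They are associative, because both triple products come from the open orbit for the
parabolic subgroup with three blocks.

\begin{proposition}\label{prop:padic}
The modules $M_{\bi}$ form a period system.
\end{proposition}

\begin{proof}
Split off the first factor and argue as in Lemma~\ref{lem:family}. Only $J_0$ and $J_d$
can have nonzero homology. By \eqref{eq:known}, $J_0$ accounts for the singleton $\{1\}$
when $s=2$, and contributes nothing when $s=1$. By \eqref{eq:vanish} and \eqref{eq:pair},
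$J_d$ accounts for the pairs $\{1,l\}$ with $i_1=i_l+1$. All homology lies in degree zero.
Induction gives the filtration in (P1).

Now write $\Pi_n=\Sigma\times\Pi_{n-1}$ and $\Pi_{n-1}=\Sigma\times\Pi_{n-2}$, and put
$r=r_{((n-2)d,d)}$. Sections supported on the open Bruhat cell give an inclusion
\[
 \iota:\Pi_{n-2}\otimes\Sigma\longrightarrow r(\Pi_{n-1}).
\]
It gives the first piece of $h_0(J_d)$, the one with $l=2$. We claim that this piece is the
image of $h_0(\Pi_2)\,h_0(\Pi_{n-2})$ in $h_0(J_d)$.

View elements of $\Pi_n$ as sections over flags $U_1\subset U_2\subset D^{nd}$ of dimensions
$d$ and $2d$. The product comes from the sections supported where $U_2$ is nondegenerate.
Passing to $J_d$ is restriction to the closed set where $U_1$ is totally isotropic. On that
set, $U_2$ is nondegenerate exactly when $U_2/U_1$ is a complement to $U_1^\perp/U_1$. This
condition defines the open Bruhat cell, which proves the claim.

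The assertion in (P1) about the first step follows by induction, from $J_0$ when $s=2$ and
from the claim when $s=1$.

By Bernstein's second adjointness theorem \cite[Ch.~VI]{Renard}, the map
$\xi\mapsto r(\xi)\circ\iota$ is a bijection
\[
 \cH_{n-1}\longrightarrow\Hom\bigl(\Pi_{n-2}\otimes\Sigma,\,r(\Pi_{n-1})\bigr).
\]
Since $\Pi_{n-2}\otimes\Sigma$ generates the block containing $r(\Pi_{n-1})$, the
$\cH_{n-1}$-translates of the image of $\iota$ span $r(\Pi_{n-1})$. Therefore
\[
 h_0(\Pi_n)=h_0(\Pi_1)\,h_0(\Pi_{n-1})
 +\cH_{n-1}\cdot\bigl(h_0(\Pi_2)\,h_0(\Pi_{n-2})\bigr),
\]
where $\cH_{n-1}$ acts on the last $n-1$ factors. Completing, and using the coset
representatives $s_{l-1}\cdots s_2$, gives (P2).

Finally let $s=2$, and let $\delta$ be the essentially square-integrable quotient of
$\nu^i\rho\times\nu^{i+2}\rho$. The module $X_\delta$ is one-dimensional and belongs to the
sequence $(i,i+2)$. By \eqref{eq:known} and \eqref{eq:tor},
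\[
 0=h_0(\delta)=M_{(i,i+2)}\big/\bigl(\fm M_{(i,i+2)}+T_1M_{(i+2,i)}\bigr).
\]
Nakayama's lemma gives (P3).
\end{proof}

\subsection{Borel--Moore homology}

Let $\widetilde E_{\bi}$ be the variety of pairs $(N,V^\bullet)$. Here $N\in E_V$, and
$V^\bullet$ is a complete flag of graded subspaces such that $V^j/V^{j-1}$ has degree $i_j$
and $NV^j\subset V^{j-1}$. This variety is smooth, and it is projective over $E_V$. Let
$\cL_{\bi}$ be the direct image on $E_V$ of its constant sheaf $\Q$, and put
$\cL=\bigoplus_{\bi}\cL_{\bi}$.

By Varagnolo--Vasserot \cite{VV}, the algebra $\Ext^*_K(\cL,\cL)$ is the rational form of
$R_V$. The element $z_j$ is the Chern class of $V^j/V^{j-1}$. Up to sign, $T_j$ is the class
of the correspondence $C_j\subset\widetilde E_{\bi}\times_{E_V}\widetilde E_{s_j\bi}$ on which
the two flags agree except in position $j$ and $NV^{j+1}\subset V^{j-1}$. The projection
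$C_j\to\widetilde E_{\bi}$ is a $\mathbb P^1$-bundle if $i_j=i_{j+1}$. It is the inclusion of
a divisor if $i_j=i_{j+1}+\kappa$, and an isomorphism otherwise.

Put $Y_{\bi}=A_V\times_{E_V}\widetilde E_{\bi}$, and write $\mathsf H$ for total equivariant
Borel--Moore homology. Adjunction and base change give
\begin{equation}\label{eq:BM}
 \Ext^*_K(f_!\Q,\cL_{\bi})\simeq\mathsf H(Y_{\bi}).
\end{equation}
The algebra acts by convolution \cite[Ch.~8]{CG}. Thus $T_j$ acts by refined pull-back along
$C_j\to\widetilde E_{\bi}$, followed by proper push-forward.

\begin{proposition}\label{prop:geometric}
The modules $\mathsf H(Y_{\bi})\otimes_{\Q[z]}\cO_n$ form a period system. Each
$\mathsf H(Y_{\bi})$ is finitely generated over $\Q[z]$ and is spanned by algebraic classes.
\end{proposition}

\begin{proof}
\emph{Step 1: products.}
A point of $A_V$ is a graded module structure on $V$ over the algebra $\Lambda$ defined by
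\eqref{eq:relations}. This algebra is $\C[a]$ if $s=2$, and $\mathrm{Mat}_2(\C[N^2])$ if
$s=1$. In both cases it is hereditary. Hence the space of off-diagonal blocks that define an
extension of two given modules has a dimension depending only on their graded dimensions.

Let $Y_{\bi,\bj}\subset Y_{\bi\bj}$ be the closed locus where the member of the flag that
corresponds to $\bi$ is a $\Lambda$-submodule. Passing to the submodule and the quotient maps
$Y_{\bi,\bj}$ to $Y_{\bi}\times Y_{\bj}$, at the level of quotient stacks. Up to unipotent
automorphism groups, this map is a vector bundle.

Define the product by pulling back to $Y_{\bi,\bj}$ and pushing forward to $Y_{\bi\bj}$. It is
associative. It commutes with the Chern classes. It also commutes with the $T_j$ acting within
either factor, since over $Y_{\bi,\bj}$ these correspondences are pulled back from that factor.

\emph{Step 2: strata.}
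Let $Y^l_{\bi}$ be the locus where $l$ is the least index $\ge1$ with $aV^1\subset V^l$. The
unions $Y^{\le l}_{\bi}$ are closed. Let $v$ span $V^1$ and put $u=av$. Then $Nv=0$, so
\eqref{eq:relations} gives
\[
 au=0,\qquad Nu=0\ \text{ if }s=2,\qquad Nu=v\ \text{ if }s=1.
\]
On $Y^1_{\bi}$ we have $u=0$, for degree reasons. This stratum is empty if $s=1$. It is
$Y_{(i_1),(i_2,\dots,i_n)}$ if $s=2$.

For $l\ge2$, the stratum is empty unless $i_l=i_1-1$. Assume this equality. Then
$U=\langle v,u\rangle$ is a submodule. The flag induced on $V/U$ has type $\bi''$, the
sequence $\bi$ with entries $1$ and $l$ deleted.

Let $B$ be the variety of triples consisting of a graded plane $U\subset V$ with degrees $i_1$
and $i_1-1$, a module structure on $U$ with $a\ne0$, and a point of $Y_{\bi''}$ for $V/U$. Since
$a$ identifies the two lines of $U$,
\begin{equation}\label{eq:base}
 \mathsf H(B)=\Q[z_1,z_l]/(z_1-z_l)\otimes\mathsf H(Y_{\bi''}).
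\end{equation}

We claim that $Y^l_{\bi}\to B$ is a composite of two affine-space bundles. First recover the flag.
The space $V^l$ is determined by the point of $B$. The only choice is $V^{l-1}/V^1$, which is any
graded complement to the line $U/V^1$ in $V^l/V^1$. These complements form an affine space.

Next split $V=U\oplus V''$ compatibly with the flag. For $x\in V''$, write
\[
 ax=a''x+\lambda(x)v+\mu(x)u,\qquad Nx=N''x+\lambda'(x)v+\beta(x)u.
\]
The relations \eqref{eq:relations} are equivalent to
\begin{align*}
 \lambda&=\beta-\mu a'',&\lambda'&=\lambda a''&&\text{if }s=2,\\
 \lambda&=-\mu a'',&\lambda'&=-\mu N''-\beta a''&&\text{if }s=1.
\end{align*}
So the homogeneous linear forms $\mu$ and $\beta$ are free parameters. The condition on the flag
says exactly that $\beta$ vanishes on $V''\cap V^l$. This proves the claim, and pull-back gives
$\mathsf H(B)\simeq\mathsf H(Y^l_{\bi})$.

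By induction on $n$, the homology of every stratum is finitely generated and spanned by algebraic
classes. In particular it is even, so the long exact sequences break into short ones. This proves
the last assertion of the proposition, and \eqref{eq:base} gives the filtration in (P1). For a
concatenation of atoms, the first nonempty stratum is the locus that defines multiplication by the
first atom. This gives the rest of (P1).

\emph{Step 3: moving between strata.}
Let $2\le l<n$ and $i_l=i_1-1$. The correspondence $C_l$ takes $Y^{\le l}_{\bi}$ into
$Y^{\le l+1}_{s_l\bi}$. A point of $Y^{l+1}_{s_l\bi}$ is related to exactly one point of
$Y^{\le l}_{\bi}$. That point is obtained by replacing $V^l$ with $V^{l-1}+U$, and it lies in
$Y^l_{\bi}$. We thus get a map
\[
 Y^{l+1}_{s_l\bi}\longrightarrow Y^l_{\bi}
\]
over $B$. By Step~2, it is an $\mathbb A^1$-bundle if $i_l=i_{l+1}$. If $i_l=i_{l+1}+\kappa$, it is
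the inclusion of the hyperplane subbundle on which $\beta$ vanishes on $V''\cap V^{l+1}$. Otherwise
it is an isomorphism.

In each case the map has the same relative dimension as $C_l\to\widetilde E_{\bi}$. So refined
pull-back is compatible with the pull-backs from $B$. Consequently $T_l$ induces an isomorphism
\[
 \mathsf H(Y^l_{\bi})\simeq\mathsf H(Y^{l+1}_{s_l\bi}).
\]
The stratum $Y^1$ is accounted for by products with a factor of length one. By \eqref{eq:base},
products with a first factor of length two map onto the homology of the stratum $Y^2$. Applying
$T_2,T_3,\dots$ reaches all the other strata. This proves (P2).

Finally, let $s=2$ and $\bi=(i+2,i)$. Then $Y_{\bi}$ and $Y_{s_1\bi}$ are points, and
$C_1\to\widetilde E_{\bi}$ is an isomorphism. This gives (P3).
\end{proof}

\section{The general formula}\label{sec:general}

Put $\MM(\cK)=\Ext^*_K(\cK,\cL)$, a graded left module over the rational form of $R_V$. We extend
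scalars to $\C$ where needed. Theorem~\ref{thm:unique} and Propositions~\ref{prop:padic}
and~\ref{prop:geometric} identify $M_V$ with the completion of $\MM(f_!\Q)$. So \eqref{eq:tor} gives
the following result.

\begin{theorem}\label{thm:tor}
For every representation $\pi$ of finite length with cuspidal support given by $V$,
\[
 \Ext^i_{H_{nd}}(\pi,\C)\simeq\Tor_i^{R_V}\bigl(X_\pi,\MM(f_!\Q)\bigr)^*.
\]
\end{theorem}

\subsection{Resolutions and weights}

We use the geometric classification of Hecke algebra modules \cite{KL,CG}, in its quiver form
\cite{Lusztig,VV,Kato}.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item The simple $K$-equivariant perverse sheaves on $E_V$ are the $\IC_N$. The complex $\cL$ is a
direct sum of shifts of them, and each one occurs. Up to shift, the $\MM(\IC_N)$ are the
indecomposable graded projective modules.
\item The stalk $H^j(\cL_N)$ is pure of weight $j$.
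\item The right module $H^*(\cL_N)^*$ is $X_{I(N)}$. Its head $X_{\pi(N)}$ is the simple module
attached to $\IC_N$.
\end{enumerate}
To check the convention in (G3), let $N$ be a single Jordan block. Its only flag has type
$(i,i-\kappa,i-2\kappa,\dots)$. This sequence is increasing for $s=2$ and decreasing for $s=1$. The
irreducible quotient of the corresponding induced representation is essentially square-integrable in
the first case, and is $Z(\Delta)$ in the second.

Our use of purity to control resolutions is in the spirit of Kato \cite{Kato}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We work in the derived category $\mathcal D$ of $K$-equivariant mixed Hodge modules on $E_V$
\cite{Saito,Tubach}. The module $\MM(\cK)$ is formed from the underlying complexes, and it carries a
mixed Hodge structure.

\emph{Step 1: a resolution of $f_!\Q$.}
Call $\cK\in\mathcal D$ \emph{even} if $\MM(\cK)$ is finitely generated, vanishes in odd degrees, and
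has Hodge type $(p,p)$ in degree $2p$. Mixed Hodge structures have cohomological dimension one. So, for
even $\cK$,
\begin{equation}\label{eq:lift}
 \Hom_{\mathcal D}\bigl(\cK,\cL(p)[2p]\bigr)=\MM^{2p}(\cK).
\end{equation}
The complex $\cL$ is even, since $R_V$ is generated by algebraic classes. The complex $\cF_0=f_!\Q$ is
even by Proposition~\ref{prop:geometric}.

By \eqref{eq:lift}, every finitely generated, evenly graded projective module is $\MM(\cP)$, where
$\cP$ is a summand of a finite sum of complexes $\cL(p)[2p]$. Such a complex $\cP$ is pure of weight
zero.

Let $P_\bullet\to\MM(\cF_0)$ be the minimal graded projective resolution, and write $P_i=\MM(\cP_i)$.
Theorem~\ref{thm:tor}, (G3) and minimality give
\begin{equation}\label{eq:betti}
 \dim\Ext^i_H(\pi(N),\C)=\sum_j\bigl[{}^p\!H^j(\cP_i):\IC_N\bigr].
\end{equation}
In particular, the resolution is finite.

We construct triangles
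\[
 \cF_i\longrightarrow\cP_i\longrightarrow\cF_{i+1}\longrightarrow\cF_i[1]
\]
inductively. Suppose that $\cF_i$ is even and that $\MM(\cF_i)$ is the $i$th syzygy. By
\eqref{eq:lift}, the surjection $P_i\to\MM(\cF_i)$ comes from a morphism $\cF_i\to\cP_i$. Let
$\cF_{i+1}$ be its cone. The long exact sequence identifies $\MM(\cF_{i+1})$ with the kernel of the
surjection, so $\cF_{i+1}$ is even.

For large $i$ we have $\MM(\cF_i)=0$. This forces $\cF_i=0$. Otherwise $\cF_i$ would map nontrivially
to a shift of a simple quotient of its top perverse cohomology, contrary to (G1).

\emph{Step 2: degeneration.}
For any cohomological functor $\mathsf h$, the triangles give a spectral sequence
\[
 E_1^{i,j}=\mathsf h^j(\cP_i)\ \Longrightarrow\ \mathsf h^{i+j}(f_!\Q).
\]
Take for $\mathsf h$ either perverse cohomology or the cohomology of the stalk at $N$. In both cases
$E_1^{i,j}$ is pure of weight $j$; for the stalk this is (G2). The differentials after the first
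therefore vanish, and
\[
 E_2^{i,j}=\gr^W_j\mathsf h^{i+j}(f_!\Q).
\]

\emph{Step 3: irreducible representations.}
Decompose $\cP_i$ and $\cP_{i+1}$ into shifted simple perverse sheaves. A component of
$\cP_i\to\cP_{i+1}$ is nonzero on perverse cohomology only if it is an isomorphism. Minimality excludes
this. So $E_1=E_2$ for perverse cohomology, and \eqref{eq:betti} becomes \eqref{eq:irr}.

\emph{Step 4: standard modules.}
For the stalk at $N$, the $E_1$-complex is dual to $H^*(\cL_N)^*\otimes_{R_V}P_\bullet$. By (G3) and
Theorem~\ref{thm:tor}, its $i$th cohomology has dimension $\dim\Ext^i_H(I(N),\C)$. By base change, the
abutment is $H^*_c(f^{-1}(N),\Q)$. This proves \eqref{eq:std}.
\end{proof}

\subsection{Consequences}

\begin{corollary}[Prasad's blocks for standard modules]
Let $\rho$ be distinguished. The following conditions on a standard module $I(N)$ are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
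\item $I(N)$ is distinguished.
\item $\Ext^i_H(I(N),\C)\ne0$ for some $i$.
\item $N=a^2$ for an endomorphism $a$ of $V$ of degree $-1$.
\item The essentially square-integrable factors of $I(N)$ can be grouped into twists, by powers of
$\nu$, of the blocks
\[
 \rho,\qquad\delta_{m+1}(\rho)\times\delta_m(\rho),\qquad
 \nu\delta_m(\rho)\times\delta_m(\rho)\qquad(m\ge1).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by \eqref{eq:std}. If $f^{-1}(N)$ is nonempty of
dimension $b$, then its $H_c^{2b}$ is nonzero and pure of weight $2b$. So (iii) implies (i). Finally,
the square of a graded Jordan block of $a$ of size $1$, $2m+1$ or $2m$ gives the corresponding block in
(iv). Hence (iii) and (iv) are equivalent.
\end{proof}

\begin{remark}[Rank three]
Let $s=2$, and let $V$ have dimension one in degrees $0,1,2$. Then $f(a_1,a_2)=a_1a_2$. The nonzero
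direct images are $R^1f_!\Q=\Q$ and $R^2f_!\Q=\Q(-1)\oplus\Q_{\{0\}}(-1)$.

For $N\ne0$, the representation $\pi(N)$ is a twist of $\delta_2\times\rho$. Formula \eqref{eq:irr} gives
the polynomial $1+X$, in agreement with Theorem~\ref{thm:tempered}. For $\pi(0)$ it gives $1$. For
$I(0)=\nu^2\rho\times\nu\rho\times\rho$, formula \eqref{eq:std} gives $2+X$. The two periods correspond to
the two components of $a_1a_2=0$.
\end{remark}

\begin{proposition}\label{prop:extG}
Let $s=2$. Let $\pi$ and $\pi'$ be irreducible representations of $G_k$ with the same cuspidal support.
Assume that all their Langlands segments contain $\rho$ and $\nu^2\rho$. Then $\nu\pi\times\pi'$ is
irreducible, and
\[
 \Ext^i_{H_{2k}}(\nu\pi\times\pi',\C)\simeq\Ext^i_{G_k}(\pi,\pi')\qquad(i\ge0).
\]
\end{proposition}

\begin{proof}
The two factors lie on different cuspidal lines, so their product is irreducible.

If $V$ lies on a single cuspidal line, then $A_V$ is a point. By \eqref{eq:irr}, only $\pi(0)$ then has
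nonzero homology. This representation occurs in a product of essentially square-integrable
representations only when all the factors are supercuspidal.

Apply Lemma~\ref{lem:geometric}. Let $\alpha\otimes\beta$ and $\beta'\otimes\alpha'$ be constituents of the
Jacquet modules of $\pi$ and $\pi'$ that contribute to $h_*(J_r)$. Then $\beta$ is a constituent of a
product of lower parts of the segments of $\pi$, and it has nonzero homology. So its support consists of
lower endpoints, which have exponents at most $0$. Similarly, the support of $\beta'$ consists of upper
endpoints, which have exponents at least $2$.

By \eqref{eq:vanish}, $\alpha$ and $\alpha'$ have the same support, and hence so do $\beta$ and $\beta'$.
This forces $r=k$. Finally, $h_i(J_k)=H_i(G_k,\pi\otimes\pi'^\vee)$ has dual $\Ext^i_{G_k}(\pi,\pi')$.
\end{proof}

\end{document}
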